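\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ssection}[theorem]{}

\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\I{{\mathbb I}}
\newcommand\FF{{\mathcal F}}
\newcommand\E{{\mathfrak E}}
\newcommand\Ec{{\mathfrak E}_{\rm c}}
\newcommand\ana{\boldsymbol{\Sigma}^1_1}
\newcommand\ca{\boldsymbol{\Pi}^1_1}
\newcommand\pca{\boldsymbol{\Sigma}^1_2}
\newcommand\bora[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand\borm[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand\Gd{\boldsymbol{G}_\delta}
\newcommand\Fs{\boldsymbol{F}_\sigma}
\newcommand\adh[1]{\overline{#1}}
\newcommand\cat{{}^\frown}
\newcommand\norm[1]{\Vert#1\Vert}
\newcommand\rs{{\upharpoonright}}
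\DeclareMathOperator\diam{diam}
\let\wo=\omega

\begin{document}

\title[Exact complexity of zero-dimensionality]{The exact descriptive complexity of the set of closed zero-dimensional subsets of some classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact descriptive class of the set $\FF_0(X)$ of closed zero-dimensional subsets of $X$ for several classical spaces $X$. This set is $\Game\bora2$-complete for $X=\I^n\setminus\Q^n$, $n\geq2$. The case $n=2$ answers a question of E.~Pol and R.~Pol in the negative. It is $\ca$-complete for the complete Erd\H os space, and $\Game\bora3$-complete both for the countable power of that space and for the rational Erd\H os space. Finally, every class $\Game\bora\xi$, $1\leq\xi<\wo_1$, is the exact class of $\FF_0(X)$ for some one-dimensional Polish space $X$.
\end{abstract}

\maketitle

\section{Introduction}

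Let $X$ be a separable metrizable space, $\FF(X)$ the hyperspace of its closed subsets, and $\FF_0(X)$ the set of those which are zero-dimensional. For compact $X$ this set is $\Gd$. Without compactness it need not be Borel: E.~Pol and R.~Pol \cite{pol} proved that it is co-analytic and not analytic when $X$ is the product of $\I=[0,1]$ with the irrationals. Debs and Saint Raymond \cite{ds} then showed that $\FF_0(X)$ is $\pca$ for every analytic $X$, that some analytic space attains this bound, and that for a Polish space $\FF_0(X)$ can be hard for the game class $\Game\bora2$. (The definitions are recalled in Section \ref{general}.)

The complexity of $\FF_0(X)$ for Polish $X$ is the subject of \cite[Question 9.12]{bcz}. As far as we know, no exact class beyond $\ca$ has been published for any Polish space. Two test cases are left open in \cite{ds}, and we settle both.

The first is the question, raised in \cite{pol}, whether $\FF_0(\I^2\setminus\Q^2)$ is co-analytic. The closest known result is that $\FF_0(\I^5\setminus\Q^5)$ is $\Game\bora2$-hard \cite[Theorem 1.4]{ds}.

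\begin{theorem}\label{A}
For every $n\geq2$ the set $\FF_0(\I^n\setminus\Q^n)$ is $\Game\bora2$-complete. In particular $\FF_0(\I^2\setminus\Q^2)$ is not co-analytic.
\end{theorem}

The second test case is the complete Erd\H os space $\Ec$, for which $\ca$-hardness is proved in \cite[5.8]{ds}. This lower bound turns out to be exact. On the other hand, the countable power $\Ec^\wo$ and the space $\E$ of rational vectors in $\ell^2$ lie two levels higher in the hierarchy $\Game\bora1=\ca$, $\Game\bora2$, $\Game\bora3,\dots$

\begin{theorem}\label{B}
a) The set $\FF_0(\Ec)$ is $\ca$-complete.

b) The sets $\FF_0(\Ec^\wo)$ and $\FF_0(\E)$ are $\Game\bora3$-complete.
\end{theorem}

It is remarked in \cite[7.1]{ds} that no natural complete set was known for the game classes above $\Game\bora2$. Part b) provides two. Theorem \ref{B} also gives a descriptive proof of the theorem of Dijkstra, van Mill and Stepr\=ans \cite{dms} that $\Ec$ and $\Ec^\wo$ are not homeomorphic.

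For $\xi\geq3$, \cite[Theorem 1.2]{ds} gives a $\borm\xi$ space for which $\FF_0$ is $\Game\bora\xi$-hard. We obtain a Polish space, and the exact class.

\begin{theorem}\label{C}
For every countable ordinal $\xi\geq1$ there is a one-dimensional Polish space $X$ such that $\FF_0(X)$ is $\Game\bora\xi$-complete.
\end{theorem}

So uncountably many classes occur for Polish spaces. All our upper bounds, except the one for $\Ec$, come from a single game (Theorem \ref{game}). It also yields the following general bounds, the first two of which are optimal by Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{D} Let $X$ be a Polish space.

a) If $X$ is rim-compact then $\FF_0(X)$ is in $\Game\bora2$.

b) If $X$ is almost zero-dimensional then $\FF_0(X)$ is in $\Game\bora3$.

c) If $X$ is totally disconnected then $\FF_0(X)$ is in $\Game\bora\xi$ for some $\xi<\wo_1$.
\end{theorem}

The three new lower bounds need three different constructions. From \cite{ds} we borrow the form of Lemma \ref{red} and the idea of using strategies as coordinates. The oscillating functions of Section \ref{higher} go back to Kuratowski and Sierpi\'nski \cite{ks} and to the hypergraphs of \cite{ds}. The parallel problem for connectedness is studied in \cite{ds2}.

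We do not determine all the classes that can occur, and we do not consider the largest one. In particular we do not know whether the class of $\FF_0(X)$ can lie strictly between $\ca$ and $\Game\bora2$.

\section{General notions and notations}\label{general}

All spaces are separable and metrizable. Our references for descriptive set theory are \cite{kc} and \cite{mo}. For $E\subset X\times Y$ and $a\in X$ we write $E(a)=\{y:(a,y)\in E\}$.

\begin{ssection}{\bf Descriptive classes and hyperspaces:}
A set is \emph{$\Gamma$-hard} if every subset of $2^\wo$ in the class $\Gamma$ is reducible to it, that is, is its preimage under a continuous map. It is \emph{$\Gamma$-complete} if it also belongs to $\Gamma$.

Embed $X$ in a compact metric space and identify each $F\in\FF(X)$ with its closure. The Hausdorff metric, with $\emptyset$ isolated, then gives an \emph{admissible topology} on $\FF(X)$ \cite[2.3]{ds}. Its Borel sets are the Effros Borel sets. The space $\FF(X)$ is Polish if $X$ is Polish, and analytic if $X$ is analytic. For open $O\subset X$ the set $\{F:F\cap O=\emptyset\}$ is closed. All our results hold for every admissible topology.
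\end{ssection}

\begin{ssection}{\bf Topological dimension:}
The empty set counts as zero-dimensional. A \emph{colouring} of a space is a continuous map into $\{0,1\}$. We use the following facts \cite{eng}. In a zero-dimensional space disjoint closed sets are separated by a clopen set. Zero-dimensionality passes to subspaces and countable products. A union of two zero-dimensional sets has dimension at most $1$. A countable union of closed zero-dimensional subsets is zero-dimensional (the \emph{sum theorem}).

A space is \emph{totally disconnected} if its clopen sets separate points. It is \emph{rim-compact} if it has a base of open sets with compact boundaries. By Zippin's theorem \cite{zip}, a rim-compact Polish space has a metrizable compactification with countable remainder.
\end{ssection}

\begin{ssection}{\bf The Erd\H os spaces:}\label{erd}
Let $C$ be the compact zero-dimensional space $(\{0\}\cup\{1/k:k\geq1\})^\wo$. The spaces $\Ec=\ell^2\cap C$ and $\E=\ell^2\cap\Q^\wo$ carry the norm topology, and both are one-dimensional \cite{erd}. The norm is a lower semicontinuous function from $C$ to $[0,\infty]$. A sequence converges to $x$ in $\Ec$ if and only if it converges to $x$ in $C$ and its norms converge to $\norm x$. Hence the sets $\{x\in V:\norm x<r\}$, with $V$ clopen in $C$, form a base of $\Ec$.

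A space is \emph{almost zero-dimensional} if each point has a neighbourhood base consisting of intersections of clopen sets. Both Erd\H os spaces have this property, which passes to subspaces and countable products. Dijkstra \cite{dij} proved that $X\times\Ec^\wo\approx\Ec^\wo$ for every nonempty almost zero-dimensional Polish space $X$. Dijkstra and van Mill \cite{dm} proved that $\E^\wo\approx\E$. Since $\Ec$ is closed in $\E$, it follows that \emph{every almost zero-dimensional Polish space embeds as a closed set in $\Ec^\wo$ and in $\E$}.
\end{ssection}

\begin{ssection}{\bf The classes $\Game\bora\xi$:}
For $B\subset Y\times\wo^\wo$, the set $\Game B$ consists of those $y$ for which Player I has a winning strategy in the game on $\wo$ with payoff set $B(y)$. The class $\Game\bora\xi$ consists of the sets $\Game B$ with $B$ in $\bora\xi$. It is closed under countable intersections, it contains $\ana$ when $\xi\geq2$, and it has complete sets (see \cite[6D]{mo} and \cite[7.1, 7.2]{ds}). It has universal sets, so it is not self-dual. By Borel determinacy its dual class is $\Game\borm\xi\subset\Game\bora{\xi+1}$. Thus the classes $\Game\bora\xi$ increase strictly with $\xi$.
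\end{ssection}

Throughout, $Z$ denotes $2^\wo\times2^\wo$, with elements $z=(\alpha,\tau)$.

\begin{lemma}\label{normal}
Let $\xi\geq3$ and let $A\subset2^\wo$ be in $\Game\bora\xi$. There is a $\bora\xi$ set $U\subset Z\times2^\wo$ such that
\begin{align*}
\alpha\in A&\ \Longrightarrow\ \exists\sigma\ \forall\tau\ \ (\alpha,\tau,\sigma)\in U,\\
\alpha\notin A&\ \Longrightarrow\ \exists\tau\ \forall\sigma\ \ (\alpha,\tau,\sigma)\notin U.
\end{align*}
\end{lemma}

\begin{proof}
Let $A=\Game B$ with $B$ in $\bora\xi$. Identify the spaces of strategies of the two players with $\Gd$ subsets $\Sigma_{\rm I},\Sigma_{\rm II}$ of $2^\wo$, and write $\sigma\star\tau$ for the run produced by $\sigma$ and $\tau$. Put $(\alpha,\tau,\sigma)$ in $U$ if either $\tau\notin\Sigma_{\rm II}$, or $(\sigma,\tau)\in\Sigma_{\rm I}\times\Sigma_{\rm II}$ and $\sigma\star\tau\in B(\alpha)$. This set is $\bora\xi$, and the implications follow from Borel determinacy.
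\end{proof}

\section{Bounding the descriptive complexity of $\FF_0(X)$}\label{bounds}

The lower bounds will use the following variant of \cite[Theorem 3.2]{ds}.

\begin{lemma}\label{red}
If $E$ is a closed subset of $2^\wo\times X$, then the set of $\alpha$ such that $E(\alpha)$ is zero-dimensional is reducible to $\FF_0(X)$.
\end{lemma}

\begin{proof}
Let $d$ be the metric of the compact space defining the topology of $\FF(X)$. Choose finite sets $D_n\subset X$ such that every point of $X$ is within $2^{-n}$ of $D_n$. Let $E_n(\alpha)$ be the union of the sets $E(\beta)$ with $\beta\rs n=\alpha\rs n$, and put
$$D_n(\alpha)=\{x\in D_n:d(x,E_n(\alpha))\leq2^{-n}\},\qquad\Phi(\alpha)=E(\alpha)\cup\bigcup_nD_n(\alpha).$$
Since $E$ is closed, $\Phi(\alpha)$ is closed in $X$. By the sum theorem it is zero-dimensional exactly when $E(\alpha)$ is.

Suppose that $\beta\rs n=\alpha\rs n$. Then $D_m(\beta)=D_m(\alpha)$ for $m\leq n$. Every other point of $\Phi(\beta)$ is within $2^{-n}$ of $E_n(\alpha)$, hence within $2^{1-n}$ of $D_n(\alpha)$. So $\Phi$ is continuous.
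\end{proof}

We turn to upper bounds. A clopen subset of a closed set can be built by a strategy with integer moves, provided that the places where the construction is unfinished can be split into small disjoint pieces.

\begin{theorem}\label{game}
Let $\xi\geq2$, let $X$ be an analytic subspace of a compact space $\hat X$, and let $\pi$ be a continuous map from $\hat X$ into a compact metric space $Y$. Assume that:

a) $\pi$ is one-to-one on $X$;

b) $\pi(\hat X\setminus X)$ is zero-dimensional;

c) $\pi(F)$ is $\borm\xi$ in $Y$ for every closed subset $F$ of $X$.

\noindent Then $\FF_0(X)$ is in $\Game\bora\xi$.
\end{theorem}

\begin{proof}
Fix countable bases $\mathcal U$ of $\hat X$ and $\mathcal V$ of $Y$, both closed under finite unions. For $F\in\FF(X)$ consider the following game. Player II begins by choosing $A_0,B_0\in\mathcal U$ with disjoint closures, and we put $V_0=Y$. In round $n\geq1$ Player I plays:

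-- sets $A_n\supset A_{n-1}$ and $B_n\supset B_{n-1}$ in $\mathcal U$;

-- a nonempty finite family $\mathcal V_n\subset\mathcal V$ of pairwise disjoint nonempty sets, of diameter $<2^{-n}$ and with closures in $V_{n-1}$, such that
$$\pi^{-1}\Bigl(V_{n-1}\setminus\bigcup\mathcal V_n\Bigr)\subset A_n\cup B_n.$$
Player II answers with some $V_n\in\mathcal V_n$. An infinite run determines the point $y\in\bigcap_nV_n$. Player I wins if he obeys the rules and

(i) $F\cap A_n\cap B_n=\emptyset$ for all $n$;

(ii) $y\notin\pi(X\setminus(A_n\cup B_n))$ for some $n$.

Code the moves by integers, so that every integer is a legal move for Player II. The rules and (i) define a closed subset of $\FF(X)\times\wo^\wo$. On it $y$ is continuous and $A_n,B_n$ are locally constant, so (ii) is a $\bora\xi$ condition by c). The set of $F$ for which Player I wins is therefore the trace of a $\Game\bora\xi$ set on the analytic space $\FF(X)$. Hence it is in $\Game\bora\xi$. It remains to prove the following.

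\begin{claim} Player I has a winning strategy if and only if $F$ is zero-dimensional.\end{claim}

-- Fix a winning strategy and a first move $(A_0,B_0)$. To each $x\in F$ associate the run in which Player II chooses the member of $\mathcal V_n$ containing $\pi(x)$, as long as there is one. At some stage $x\in A_n\cup B_n$. Indeed this follows from the rules if Player II has to stop, and from (ii) if he does not. By (i) and monotonicity, $x$ cannot belong both to some $A_n$ and to some $B_m$ of its run.

Colour $x$ with $0$ in the first case and with $1$ in the second. The run up to the choice of $(A_n,B_n)$ is the same for all $x'\in F\cap\pi^{-1}(V_{n-1})$, so the colour is locally constant. We get a colouring of $F$ equal to $0$ on $F\cap A_0$ and to $1$ on $F\cap B_0$. As $A_0,B_0$ were arbitrary, $F$ is zero-dimensional.

-- Conversely let $F$ be zero-dimensional. Given $(A_0,B_0)$, partition $F$ into closed sets $F_0,F_1$ with $F_0\cap B_0=F_1\cap A_0=\emptyset$. Taking closures in $\hat X$, put $A=\hat X\setminus\adh{F_1}$ and $B=\hat X\setminus\adh{F_0}$. Then $A_0\subset A$, $B_0\subset B$ and $F\cap A\cap B=\emptyset$. The compact set $L=\hat X\setminus(A\cup B)=\adh{F_0}\cap\adh{F_1}$ misses $X$, so $T=\pi(L)$ is compact and zero-dimensional by b).

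Player I maintains $T\cap\partial V_n=\emptyset$. In round $n$ the set $T\cap V_{n-1}$ is then compact and zero-dimensional. So it can be covered by a family $\mathcal V_n$ of small disjoint sets with closures in $V_{n-1}$. (If it is empty, one small set will do.) The boundaries of these sets miss $T$. The compact set $\pi^{-1}(\adh{V_{n-1}}\setminus\bigcup\mathcal V_n)$ misses $L$, so it is covered by $A_n\cup B_n$ for suitable $A_n\subset A$ and $B_n\subset B$. By enlarging these sets Player I also ensures that $\bigcup_nA_n=A$ and $\bigcup_nB_n=B$.

Now (i) holds. By a) at most one point of $X$ lies above $y$, and such a point belongs to some $A_n\cup B_n$. So (ii) holds too.
\end{proof}

\begin{corollary}\label{inj}
Let $\xi\geq2$ and let $\pi$ be a continuous injection of an analytic space $X$ into a compact zero-dimensional space $Y$. If $\pi$ maps closed sets to $\borm\xi$ sets, then $\FF_0(X)$ is in $\Game\bora\xi$.
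\end{corollary}

\begin{proof}
Take for $\hat X$ the closure of the graph of $\pi$ in $X^*\times Y$, where $X^*$ is any compactification of $X$.
\end{proof}

\begin{corollary}\label{upE}
If $X$ is a closed subspace of $\E$, then $\FF_0(X)$ is in $\Game\bora3$.
\end{corollary}

\begin{proof}
The closed balls of $\E$ are closed in the product space $\Q^\wo$. So every open subset of $\E$, including $\E$ itself, is $\Fs$ in $\Q^\wo$. Every closed subset of $\E$ is thus a difference of two $\Fs$ subsets of $\Q^\wo$. Embedding $\Q$ in $2^\wo$ makes $\Q^\wo$ a $\borm3$ subset of $(2^\wo)^\wo$, and Corollary \ref{inj} applies with $\xi=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For a), apply Theorem \ref{game} to the identity map of a compactification with countable remainder. Part b) follows from \ref{erd} and Corollary \ref{upE}. For c), countably many clopen sets separate the points of $X$, and they define a continuous injection $\pi:X\to2^\wo$. By the Lusin--Souslin theorem, the images of $X$ and of the members of a countable base are Borel. Hence they are all $\boldsymbol\Delta^0_\xi$ for a single $\xi\geq2$, and Corollary \ref{inj} applies.
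\end{proof}

\section{When $X$ is the complete Erd\H os space}

Here positive dimension always has a countable witness. The condition below is the one on which Erd\H os's argument \cite{erd} runs; compare the Lelek functions of \cite{dm}. In this section $V$ always denotes a clopen subset of $C$, and diameters refer to a fixed metric on $C$.

\begin{proposition}\label{lelek}
A closed set $F\subset\Ec$ fails to be zero-dimensional if and only if there are a rational number $b$ and a nonempty set $S\subset\{x\in F:\norm x<b\}$ such that

$(*)$ whenever $x\in S\cap V$ and $\norm x<c<c'<b$, there is $x'\in S\cap V$ with $c<\norm{x'}<c'$.
\end{proposition}

\begin{proof}
-- Assume that $(*)$ holds and that $F$ is zero-dimensional. Choose $x_0\in S$ and a clopen neighbourhood $U$ of $x_0$ in $F$ on which the norm is bounded by some $b'<b$. Given $x_n\in S\cap U$, choose $V_n\ni x_n$ of diameter $<2^{-n}$, contained in $V_{n-1}$ if $n>0$, on which the norm exceeds $\norm{x_n}-2^{-n}$. Put
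$$s_n=\sup\{\norm x:x\in S\cap U\cap V_n\},$$
and choose $x_{n+1}\in S\cap U\cap V_n$ with $\norm{x_{n+1}}>s_n-2^{-n}$.

The $s_n$ decrease to some $s\leq b'$, and $\norm{x_n}\to s$. The point $x$ of $\bigcap_nV_n$ satisfies $\norm x\leq s$ by semicontinuity, and $\norm x\geq s$ by the choice of the $V_n$. So $x_n\to x$ in $\Ec$, and $x\in U$. As $U$ is open, it contains $\{x'\in F\cap V_n:\norm{x'}<s+2\delta\}$ for some $n$ and some $\delta>0$. We may assume that $s+2\delta<b$ and $s_n<s+\delta$. By $(*)$ there is $x'\in S\cap V_n$ with $s+\delta<\norm{x'}<s+2\delta$. Then $x'\in U$, contradicting the definition of $s_n$.

-- Assume that $F$ is not zero-dimensional. Given $b$, call a pair $(V,a)$ with $a<b$ \emph{large} if no clopen subset of $F\cap V$ contains all its points of norm $\leq a$ and none of norm $\geq b$. By the description of the base in \ref{erd}, we can fix a rational $b$ for which some pair is large. Largeness is preserved when $V$ or $a$ increases. If $(V,a)$ is large, then $F\cap V$ has a point of norm $\leq a$.

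\begin{claim}
If $(V,a)$ is large and $a<a'<b$, then there is $V'\subset\{x\in V:\norm x>a\}$, of arbitrarily small diameter, such that $(V',a')$ is large.
\end{claim}

Otherwise partition the open subset $\{x\in V:\norm x>a\}$ of $C$ into small clopen sets $V_j$. Let $U_j\subset F\cap V_j$ witness that $(V_j,a')$ is not large, and put
$$U=\{x\in F\cap V:\norm x\leq a\}\cup\bigcup_jU_j.$$
This set contains all points of $F\cap V$ of norm $<a'$, and it agrees with $U_j$ on $V_j$. So it is clopen in $F\cap V$. It has no point of norm $\geq b$, contradicting the largeness of $(V,a)$. The claim is proved.

Let $S$ be the set of $x\in F$ with $\norm x<b$ such that $(V,a)$ is large whenever $x\in V$ and $\norm x<a<b$. We show that if $(V,a)$ is large and $a<r<b$, then $S\cap V$ has a point of norm $r$. This gives both $S\neq\emptyset$ and $(*)$.

Take $a=a_0<a_1<\cdots$ converging to $r$, and $V_0=V$. By the claim there are large pairs $(V_n,a_n)$ with $V_{n+1}\subset\{x\in V_n:\norm x>a_n\}$ and $\diam V_n\to0$. Pick $x_n\in F\cap V_n$ with $\norm{x_n}\leq a_n$. As before, the point $x$ of $\bigcap_nV_n$ has norm $r$ and is the limit of the $x_n$ in $\Ec$. So $x\in F$, and then $x\in S$.
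\end{proof}

\begin{proof}[Proof of Theorem \ref{B} a)]
Condition $(*)$ passes from $S$ to any dense subset of $S$, and it is enough to test it for rational $c,c'$. So $F\notin\FF_0(\Ec)$ if and only if there are a rational $b$ and a sequence of points of $F$ satisfying a Borel condition. Hence $\FF_0(\Ec)$ is $\ca$. It is $\ca$-hard by \cite[5.8]{ds}, and this does not depend on the admissible topology by \cite[Section 4]{ds}.
\end{proof}

\section{The maximum descriptive class of $\FF_0(X)$\\ when $X$ is rim-compact}

\begin{theorem}\label{plane}
There is a bounded countable set $Q\subset\R^2$ with the following property. For every $A\subset2^\wo$ in $\Game\bora2$ there is a closed set $E\subset2^\wo\times(\adh Q\setminus Q)$ such that $\alpha\in A$ if and only if $E(\alpha)$ is zero-dimensional.
\end{theorem}

We first write $A$ as an inductive definition, and then draw that definition in the plane. The first step is Wolfe's analysis of $\bora2$ games \cite{wo}, which also underlies Solovay's description of $\Game\bora2$ (see \cite{mo}).

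\begin{ssection}{\bf An inductive form of $\bora2$ games:}
Let $A=\Game B$, where $B=\bigcup_kB_k$ with each $B_k$ closed. For $\alpha\in2^\wo$ let $T^\alpha_k$ be the tree of positions $p\in\wo^{<\wo}$ such that $B_k$ contains some $(\alpha',\gamma)$ with $\alpha'\rs|p|=\alpha\rs|p|$ and $p\subset\gamma$. Its branches are the points of $B_k(\alpha)$.

Let $p$ be a position, $k\in\wo$ and $\sigma:\wo^{<\wo}\to\wo$. An \emph{exit} for $(p,k,\sigma)$ is a position $p'\supsetneq p$ which is reached from $p$ with Player I following $\sigma$, and which is the first position after $p$ in that play lying outside $T^\alpha_k$.

Enumerate the positions as $(p_n)$ so that each comes after its proper initial segments. Thus $p_0$ is the initial position. Let $\Lambda$ be the countable alphabet $\wo\cup\{\wo\}$. A sequence $\lambda\in\Lambda^\wo$ with $\lambda(0)\neq\wo$ codes the pair $(k,\sigma)$ given by $k=\lambda(0)$ and $\sigma(p_n)=\lambda(n+1)$, where a value $\wo$ is read as $0$. For given $\alpha$ and $p$, whether $p_n$ is an exit depends only on $\lambda\rs(n+1)$.

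A \emph{label} is a position or the extra symbol $\dagger$. For a position $p$ and $s\in\Lambda^{<\wo}$ we define a label $g_\alpha(p,s)$. Put $g_\alpha(p,\emptyset)=\dagger$, and
$$g_\alpha(p,\lambda\rs(n+1))=\begin{cases}p_0&\text{if }\lambda(0)=\wo,\\ p_n&\text{if $\lambda$ codes $(k,\sigma)$ and $p_n$ is an exit for $(p,k,\sigma)$},\\ \dagger&\text{otherwise.}\end{cases}$$
Each $g_\alpha(p,s)$ is a locally constant function of $\alpha$. Let $W_\alpha$ be the least set $W$ of labels which contains $\dagger$ and satisfies, for every position $p$,
$$\bigl(\exists\lambda\in\Lambda^\wo\ \ \forall n\ \ g_\alpha(p,\lambda\rs n)\in W\bigr)\ \Longrightarrow\ p\in W.\leqno(\rm R)$$
\end{ssection}

\begin{lemma}\label{wolfe}
If $\alpha\in A$ then $W_\alpha$ contains all labels. If $\alpha\notin A$ then $p_0\notin W_\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha\notin A$, and let $W$ consist of $\dagger$ and the positions from which Player I has a winning strategy. Then $p_0\notin W$. So if $\lambda$ witnesses the premise of (R), it codes a pair $(k,\sigma)$ all of whose exits lie in $W$. Player I then wins from $p$: he follows $\sigma$, and switches to a winning strategy if an exit is reached. Thus $W$ satisfies (R), and $p_0\notin W_\alpha$.

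If $p_0\in W_\alpha$, then every label is in $W_\alpha$, as one sees by taking $\lambda(0)=\wo$. So it remains to show that $p_0\notin W_\alpha$ implies $\alpha\notin A$. Let $p\notin W_\alpha$ and $k\in\wo$. By (R), every $\sigma$ has an exit outside $W_\alpha$. By open determinacy, Player II can therefore force the play from $p$ to a strictly longer position outside both $T^\alpha_k$ and $W_\alpha$. Starting from $p_0$ and doing this for $k=0,1,\dots$, he produces a run outside $B(\alpha)$.
\end{proof}

\begin{ssection}{\bf Bricks and cells:}
Put $I_\emptyset=[0,1]$. If $I_s=[u,v]$ is defined for $s\in\Lambda^{<\wo}$, choose $u=u_0<u_1<\cdots$ converging to some $u_\wo<v$. Put $I_{s\cat n}=[u_n,u_{n+1}]$ for $n<\wo$, and $I_{s\cat\wo}=[u_\wo,v]$.

The strip $R=[0,1]\times[0,\infty)$ is the union of the \emph{bricks} $I_s\times[\,|s|,|s|+1]$, which have disjoint interiors. The lower side of the brick $s$ is called the \emph{gate} $s$, and its vertical sides are called \emph{walls}. Its upper side is the union of the gates $s\cat n$, $n\in\Lambda$. The union $G$ of all gates and walls is closed in $R$. A gate without its endpoints is open in $G$.

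A \emph{cell} is a closed topological disc $D\subset\R^2$ together with an arc $\beta(D)$ of its boundary, called its \emph{base}. The endpoints of the base are the \emph{vertices} of $D$, and the rest of it is the \emph{open base}. Given a cell $D$, choose a homeomorphism $h_D$ of the one-point compactification $R\cup\{\infty\}$ onto $D$ which maps the arc $(\{0,1\}\times[0,\infty))\cup\{\infty\}$ onto $\beta(D)$. Put
$$q(D)=h_D(\infty),\qquad G(D)=h_D(G)\cup\{q(D)\}.$$
The set $G(D)$ is compact and contains $\beta(D)$. The images under $h_D$ of gates and walls are called the gates and walls of $D$.

Assign each gate of $R$ to its brick, and each wall to one of the bricks of which it is a side. Cut every gate and every wall into finitely many segments, at least two. On each segment erect, inside the assigned brick, the isosceles triangle with base angles $\pi/6$. The images of these triangles under $h_D$, with the images of the segments as bases, are the \emph{children} of $D$. Taking the segments short enough, we ensure that:

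(1) $D'\cap G(D)=\beta(D')$ and $q(D)\notin D'$ for each child $D'$;

(2) two distinct children meet only in common vertices;

(3) each child has at most half the diameter of $D$, and for each $\varepsilon>0$ only finitely many children have diameter $>\varepsilon$.

Start with a triangle $D_0$ and iterate. From now on ``cell'' means $D_0$ or one of its descendants, and the \emph{depth} of a cell is the number of its ancestors. Let $Q$ be the set of all the points $q(D)$.
\end{ssection}

\begin{lemma}\label{cells}
a) For each $\varepsilon>0$ only finitely many cells have diameter $>\varepsilon$.

b) The set $D\setminus\beta(D)$ misses $G(D')$ for every ancestor $D'$ of $D$. It also misses every cell other than $D$, its ancestors and its descendants.

c) A point which lies in infinitely many cells is not in $Q$. In particular no vertex is in $Q$.

d) $Q\cap\beta(D)$ is dense in $\beta(D)$.
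\end{lemma}

\begin{proof}
Part a) follows from (3). If $D'$ is a child of $D$, then by (1) and (2) the set $D'\setminus\beta(D')$ is contained in $D\setminus G(D)\subset D\setminus\beta(D)$ and misses the other children. This gives b) by induction.

A vertex of a cell is a vertex of one of its children. By (2) it is then a vertex of each child containing it. By induction it is a vertex of each descendant containing it. Since $q(D)$ is not a vertex of $D$, it is not a vertex of any ancestor of $D$. So by (1) and (2) it belongs only to $D$ and its ancestors. This proves c).

Finally $\beta(D)$ is the union of $\{q(D)\}$ and of bases of children of $D$. Iterating this and using (3), we get d).
\end{proof}

\begin{ssection}{\bf The spaces $X_\alpha$:}
Given $\alpha$, attach the label $p_0$ to $D_0$. If $D$ has label $p\neq\dagger$, its children based on walls get the label $p$, and its children based on the gate $s$ get the label $g_\alpha(p,s)$. A cell labelled $\dagger$ is \emph{dead}, and all its children are labelled $\dagger$. The other cells are \emph{alive}. The label of each cell is a locally constant function of $\alpha$.

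If $D$ is alive, let $G_\alpha(D)$ be obtained from $G(D)$ by removing the open bases of its dead children. These bases lie on gates, so $G_\alpha(D)$ is compact and contains $\beta(D)$. For every cell put $K^0_\alpha(D)=D$. If $D$ is dead, let $K^{n+1}_\alpha(D)$ be the set of its two vertices. If $D$ is alive, let
$$K^{n+1}_\alpha(D)=G_\alpha(D)\cup\bigcup\{K^n_\alpha(D'):D'\text{ a child of }D\}.$$
These sets decrease with $n$. The vertices of the children lie in $G_\alpha(D)$, and the diameters of the children tend to $0$. So by induction on $n$ the set $\{(\alpha,y):y\in K^n_\alpha(D)\}$ is closed.

Put $X_\alpha(D)=\bigcap_nK^n_\alpha(D)\setminus Q$ and $X_\alpha=X_\alpha(D_0)$. If $D$ is dead, then $X_\alpha(D)$ consists of its two vertices. If $D$ is alive, then (1) and (2) give
$$X_\alpha(D)=(G_\alpha(D)\setminus Q)\cup\bigcup\{X_\alpha(D'):D'\text{ a child of }D\},$$
and in particular $X_\alpha(D)\supset\beta(D)\setminus Q$. Each point of $X_\alpha$ lies in arbitrarily small cells, hence in $\adh Q$. Thus $E=\{(\alpha,y):y\in X_\alpha\}$ is a closed subset of $2^\wo\times(\adh Q\setminus Q)$.
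\end{ssection}

\begin{lemma}\label{no}
If $p_0\notin W_\alpha$ then $X_\alpha$ is not zero-dimensional.
\end{lemma}

\begin{proof}
Otherwise some colouring $c$ of $X_\alpha$ separates the vertices of $D_0$. Call a cell \emph{bad} if its label is not in $W_\alpha$ and its vertices have different colours. So $D_0$ is bad. We show that every bad cell $D$ has a bad child.

Let $p$ be the label of $D$. Since $D$ is alive, $c$ is defined at the vertices of all its children. We may assume that no child based on a wall is bad. These children have label $p$, so the two ends of each wall of $D$ have the same colour.

The ends of the gate $\emptyset$ are the vertices of $D$, so they have different colours. Suppose that the ends of the gate $s$ have different colours. Then so do the two upper corners of the brick $s$. The left ends of the gates $s\cat n$, $n<\wo$, converge to the left end of the gate $s\cat\wo$, and $c$ is continuous there. Hence for some $n\in\Lambda$ the ends of the gate $s\cat n$ have different colours.

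We obtain $\lambda\in\Lambda^\wo$ such that the ends of every gate $\lambda\rs k$ have different colours. Since $p\notin W_\alpha$, there is $k$ with $g_\alpha(p,\lambda\rs k)\notin W_\alpha$. One of the finitely many children based on the gate $\lambda\rs k$ is then bad.

So there is an infinite decreasing sequence of bad cells. Their vertices converge to a point which is not in $Q$ by Lemma \ref{cells} c), and which therefore belongs to $X_\alpha$. The colouring $c$ is discontinuous at this point, a contradiction.
\end{proof}

For the converse we glue colourings as follows.

\begin{lemma}\label{glue}
Let a metric space $Y$ be the union of closed sets $Y_j$, $j\geq0$. Assume that $\diam Y_j\to0$, that each $Y_j$ meets $Y_0$, and that $Y_i\cap Y_j\subset Y_0$ for $i\neq j$. Let $c$ be a colouring of $Y_0$ whose restriction to each $Y_0\cap Y_j$ extends to a colouring of $Y_j$. Then $c$ extends to a colouring of $Y$ which is constant on $Y_j$ whenever $c$ is constant on $Y_0\cap Y_j$.
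\end{lemma}

\begin{proof}
Extend $c$ to each $Y_j$, by a constant whenever this is possible. It suffices to consider a sequence $y_n\to y$ with $y_n\in Y_{j_n}$ and $j_n\to\infty$. Then $Y_{j_n}$ converges to $y$, and $y\in Y_0$. For large $n$ the colouring equals $c(y)$ on $Y_0\cap Y_{j_n}$, hence on $Y_{j_n}$.
\end{proof}

\begin{lemma}\label{yes}
If $W_\alpha$ contains all labels then $X_\alpha$ is zero-dimensional.
\end{lemma}

\begin{proof} We first cut single cells.

\begin{claim}\label{cut}
For every cell $D$, some colouring of $X_\alpha(D)$ separates the vertices of $D$.
\end{claim}

Let $W$ be the set of labels $p$ such that the claim holds for all cells labelled $p$. Clearly $\dagger\in W$, so it suffices to verify (R). Let $D$ have label $p\neq\dagger$, and suppose that $g_\alpha(p,\lambda\rs k)\in W$ for all $k$. For each $k$ choose a child $D^k$ based on the gate $\lambda\rs k$, and let $m_k\in R$ be the midpoint of the corresponding segment.

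The segment $[m_k,m_{k+1}]$ crosses the brick $\lambda\rs k$ and meets $G$ only at its ends. Thus the broken line through $m_0,m_1,\dots$ splits $G\setminus\{m_k:k\in\wo\}$ into a left part and a right part, both relatively open.

Let $Y_0$ be $G_\alpha(D)\setminus Q$ with the open bases of the $D^k$ removed. This set is closed in $X_\alpha(D)$ and omits $q(D)$. So the splitting gives a colouring of $Y_0$. It separates the vertices of $D$ and those of each $D^k$, and it is constant on the base of every other child. As $X_\alpha(D^k)$ meets $Y_0$ only in the two vertices, the hypothesis on $\lambda$ allows us to apply Lemma \ref{glue}. This proves the claim.

\begin{claim}\label{ext}
If $D$ is alive, every colouring of $\beta(D)\setminus Q$ extends to $X_\alpha(D)$.
\end{claim}

Call a child of $D$ \emph{basal} if its base is contained in $\beta(D)$. Let $N(D)$ be the union of $G_\alpha(D)\setminus Q$ and of the sets $X_\alpha(D')$ for the children $D'$ which are not basal. This set is closed in $X_\alpha(D)$. We first extend the colouring to $N(D)$.

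Call \emph{links} the leftmost child on each gate $(0,\dots,0)$ and the rightmost child on each gate $(\wo,\dots,\wo)$, the gate $\emptyset$ included. These are the only children which touch $\beta(D)$ and are not basal. Let $Y_0$ be $G_\alpha(D)\setminus Q$ with the open bases of the links removed.

In each bounded part of $R$, what remains of $G$ off the two vertical sides of $R$ stays at a positive distance from them. So $\beta(D)\setminus Q$ is clopen in $Y_0$, and we may give the colour $0$ to the rest of $Y_0$. Each link meets $Y_0$ in its two vertices, and each other non-basal child meets $Y_0$ in a set of colour $0$. By Claim \ref{cut} and Lemma \ref{glue} the colouring extends to $N(D)$.

Now let $\mathcal D$ consist of $D$, its basal children, their basal children, and so on. All these cells are alive. An infinite decreasing sequence in $\mathcal D$ shrinks to a point of $\beta(D)$. Hence
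$$X_\alpha(D)=(\beta(D)\setminus Q)\cup\bigcup_{D'\in\mathcal D}N(D').$$
By Lemma \ref{cells} b) we have $N(D')\cap\beta(D)=\beta(D')\setminus Q$, and distinct sets $N(D')$ meet only in $\beta(D)$. The extension just obtained is available in each $D'\in\mathcal D$. A second application of Lemma \ref{glue} proves the claim.

To finish, let $F_0,F_1\subset X_\alpha$ be at distance at least $3\delta>0$. Choose $n\geq1$ such that all cells of depth $n$ have diameter $<\delta$. Let $Y_0$ be the union of the sets $G_\alpha(D)\setminus Q$ over the living cells $D$ of depth $<n$. It is closed in $X_\alpha$. It is covered by the sets $\beta(D)\setminus Q$, which are closed in $\R^2\setminus Q$ and zero-dimensional by Lemma \ref{cells} d). So $Y_0$ is zero-dimensional, and it has a colouring equal to $i$ at all points within $\delta$ of $F_i$, for $i=0,1$.

The space $X_\alpha$ is the union of $Y_0$ and of the sets $X_\alpha(D)$ for the living cells $D$ of depth $n$. By Lemma \ref{cells} b), each of these sets meets $Y_0$ in $\beta(D)\setminus Q$, and two of them meet only in $Y_0$. Claim \ref{ext} and Lemma \ref{glue} extend the colouring to $X_\alpha$. If such a set $X_\alpha(D)$ meets $F_i$, then $\beta(D)\setminus Q$ has colour $i$, hence so does $X_\alpha(D)$. So the extension equals $i$ on $F_i$, and $X_\alpha$ is zero-dimensional.
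\end{proof}

Theorem \ref{plane} follows from Lemmas \ref{wolfe}, \ref{no} and \ref{yes}.

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound is Theorem \ref{game} for the identity map of $\I^n$. For the lower bound, let $Q'$ be the union of $Q$ and a countable dense subset of $\R^2\setminus\adh Q$. The plane is countable dense homogeneous \cite{bnt}, so some homeomorphism $f:\R^2\to(0,1)^2$ maps $Q'$ onto $\Q^2\cap(0,1)^2$. Then $f(\adh Q\setminus Q)=f(\adh Q)\setminus\Q^2$ is closed in $\I^2\setminus\Q^2$. The latter space is in turn a closed face of $\I^n\setminus\Q^n$. Now apply Theorem \ref{plane} and Lemma \ref{red}.
\end{proof}

\section{The maximum descriptive class of $\FF_0(X)$\\ when $X$ is almost zero-dimensional}

The norm of a vector is approximated from below by the norms of its initial segments. To exploit this we describe $\bora3$ sets by increasing approximations. The device is the ``true path'' of priority arguments.

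\begin{lemma}\label{lsc}
Let $U$ be a $\bora3$ subset of a zero-dimensional space $P$. There are a countable set $D\subset\I$ and a nondecreasing sequence of locally constant functions $\theta_n:P\to\I\cap\Q$ such that $U=\{w:\lim_n\theta_n(w)\in D\}$.
\end{lemma}

\begin{proof}
Write $U=\bigcup_k\bigcap_mO_{k,m}$, where the $O_{k,m}$ are open and decrease with $m$. Write $O_{k,m}$ as an increasing union of clopen sets $O^n_{k,m}$, with $O^n_{k,m}=\emptyset$ for $n\leq m$. For $w\in P$ define $y\in2^\wo$ recursively by
$$y(m)=1\iff w\in O_{k,m},\quad\text{where $k$ is the number of zeros in $y\rs m$.}$$
Define $y_n$ in the same way from the sets $O^n_{k,m}$. Then $y_n$ has finitely many ones and is a locally constant function of $w$. Looking at the first difference, we see that $y_n\leq y_{n+1}$ lexicographically. By induction on $m$ we have $y_n(m)\to y(m)$.

If $y$ has exactly $k$ zeros, then $w\in\bigcap_mO_{k,m}$. If $y$ has infinitely many zeros, then for each $k$ the $(k+1)$-st zero shows that $w\notin\bigcap_mO_{k,m}$. So $w\in U$ if and only if $y$ has finitely many zeros.

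The map $y\mapsto\sum_m2y(m)3^{-m-1}$ is an increasing embedding of $2^\wo$ in $\I$. Let $\theta_n(w)$ be the image of $y_n$, and let $D$ be the image of the set of sequences with finitely many zeros.
\end{proof}

\begin{theorem}\label{azd}
For every $A\subset2^\wo$ in $\Game\bora3$ there is a $\Gd$ subset $X$ of $2^\wo\times2^\wo\times\Ec$ such that $\alpha\in A$ if and only if $X(\alpha)$ is zero-dimensional.
\end{theorem}

\begin{proof}
Take $U\subset Z\times2^\wo$ from Lemma \ref{normal}, and then $D$ and $(\theta_n)$ from Lemma \ref{lsc}. For $x\in\Ec$ put $t(x)=\norm x^2$ and $t_n(x)=\sum_{i<n}x_i^2$. The $t_n$ are continuous, take rational values, and increase to $t$.

For each interval $J=(a,b)$ with rational endpoints $0<a<b$, choose an increasing affine map $\ell_J$ which sends $\I$ into $J$ and rationals to irrationals. For $d\in D$ let $M_{J,d}$ be the set of $(z,x)\in Z\times\Ec$ such that $t(x)=\ell_J(d)$ and
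$$\exists\sigma\in2^\wo\ \ \forall n\qquad t_n(x)\leq\ell_J(\theta_n(z,\sigma))\leq\ell_J(d).$$
This set is closed, being the projection of a closed set along a compact factor. So
$$X=(Z\times\Ec)\setminus\bigcup_{J,d}M_{J,d}$$
is a $\Gd$ set.

-- Let $\alpha\notin A$. Choose $z=(\alpha,\tau)$ such that $(z,\sigma)\notin U$ for all $\sigma$. If $\sigma$ witnessed that $(z,x)\in M_{J,d}$, then $\theta_n(z,\sigma)$ would converge to $d\in D$, which is impossible. So $X$ contains $\{z\}\times\Ec$, and $X(\alpha)$ is not zero-dimensional.

-- Let $\alpha\in A$. Choose $\sigma$ such that $(\alpha,\tau,\sigma)\in U$ for all $\tau$. Given $J=(a,b)$, put $\rho_n(\tau)=\ell_J(\theta_n(\alpha,\tau,\sigma))$ and
$$V_J=\{(\tau,x)\in X(\alpha):\forall n\ \ t_n(x)\leq\rho_n(\tau)\}.$$
This set is closed in $X(\alpha)$. It contains all points with $t(x)\leq a$, and none with $t(x)\geq b$. We show that it is open.

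Let $(\tau,x)\in V_J$. By the choice of $\sigma$, the sequence $\rho_n(\tau)$ converges to $\ell_J(d)$ for some $d\in D$, and $t(x)\leq\ell_J(d)$. Equality would put $(\alpha,\tau,x)$ in $M_{J,d}$. Hence $t(x)<\rho_n(\tau)$ for some $n$. Also $t_m(x)<\rho_m(\tau)$ for all $m<n$, because $\rho_m(\tau)$ is irrational. These finitely many strict inequalities hold on a neighbourhood of $(\tau,x)$. By monotonicity they imply membership in $V_J$.

So each $V_J$ is clopen. By \ref{erd}, the intersections of the sets $V_J$ with clopen subsets of $2^\wo\times C$ form a base of $X(\alpha)$. Thus $X(\alpha)$ is zero-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} b)]
The space $X$ of Theorem \ref{azd} is Polish and almost zero-dimensional. By \ref{erd} it embeds as a closed set in $\Ec^\wo$ and in $\E$. Lemma \ref{red}, applied to the closed set $\{(\alpha,(\alpha,\tau,x)):(\alpha,\tau,x)\in X\}$, reduces $A$ to $\FF_0(\Ec^\wo)$ and to $\FF_0(\E)$. The upper bounds follow from \ref{erd} and Corollary \ref{upE}.
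\end{proof}

\section{The higher descriptive classes when $X$ is Polish}\label{higher}

We need a standard refinement of topologies (compare \cite[22.18]{kc}).

\begin{lemma}\label{refine}
Let $H$ be a $\borm\xi$ subset of a zero-dimensional Polish space. There is a finer zero-dimensional Polish topology in which $H$ is closed, and whose open sets are all $\bora\xi$ for the original topology.
\end{lemma}

\begin{proof}
We argue by induction, the case $\xi=1$ being trivial. Write the complement of $H$ as $\bigcup_jH_j$, where $H_j$ is $\borm{\xi_j}$ and $\xi_j<\xi$. For each $j$ take the topology given by the induction hypothesis for $H_j$, and declare $H_j$ open as well. These topologies together generate a Polish topology \cite[13.2, 13.3]{kc}, which has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For $\xi=1$ and $\xi=2$ take $\Ec$ and $\I^2\setminus\Q^2$. So let $\xi\geq3$. Let $A\subset2^\wo$ be $\Game\bora\xi$-complete, and take $U$ from Lemma \ref{normal}.

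Choose pairwise disjoint Cantor sets $P_n\subset(0,1)$ such that every interval in $\I$ contains one of them, and homeomorphisms $h_n:P_n\to2^\wo$. Put
$$H_n=\{(z,t)\in Z\times P_n:(z,h_n(t))\notin U\}.$$
This set is $\borm\xi$. Refine the topology of $Z\times P_n$ by Lemma \ref{refine}, and let $\psi_n$ embed $H_n$, with the finer topology, into $[-1,1]$. The graph of $\psi_n$ in $Z\times\I\times[-1,1]$ is homeomorphic to $H_n$ with that topology. So it is zero-dimensional and Polish, hence $\Gd$.

For $t\in\I\setminus P_n$ put $g_n(t)=\sin(1/d(t,P_n))$. Let $\hat X$ be the compact set of all $(z,t,u)\in Z\times\I\times[-1,1]^\wo$ such that $u_n=g_n(t)$ whenever $t\notin P_n$. Let $X$ consist of the points of $\hat X$ such that, for all $n$,
$$t\in P_n\ \Longrightarrow\ (z,t)\in H_n\text{ and }u_n=\psi_n(z,t).$$
Then $X$ is $\Gd$ in $\hat X$, hence Polish. Let $\pi:\hat X\to Z\times\I$ be the projection.

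The part of $X$ lying over $Z\times P_n$ is closed in $X$ and homeomorphic to the graph of $\psi_n$. The part of $X$ lying over none of the $Z\times P_n$ is homeomorphic to $Z\times(\I\setminus\bigcup_nP_n)$. So $X$ is a union of two zero-dimensional sets, and $\dim X\leq1$.

\begin{claim} $\FF_0(X)$ is in $\Game\bora\xi$.\end{claim}

We check the hypotheses of Theorem \ref{game}. The map $\pi$ is one-to-one on $X$, and $\pi(\hat X\setminus X)$ lies in the zero-dimensional set $Z\times\bigcup_nP_n$. If $F$ is closed in $X$ and $\adh F$ is its closure in $\hat X$, then
$$(Z\times\I)\setminus\pi(F)=\bigl((Z\times\I)\setminus\pi(\adh F)\bigr)\cup\bigcup_n\bigl((Z\times P_n)\setminus\pi(F)\bigr).$$
The first set on the right is open. The set $\pi(F)\cap(Z\times P_n)$ is closed in the finer topology of $Z\times P_n$, hence $\borm\xi$. So $\pi(F)$ is $\borm\xi$.

\begin{claim} If $\alpha\in A$ then $X(\alpha)$ is zero-dimensional.\end{claim}

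Choose $\sigma$ such that $(\alpha,\tau,\sigma)\in U$ for all $\tau$. The points $h_n^{-1}(\sigma)$ are dense in $\I$, and none of them is the $t$-coordinate of a point of $X(\alpha)$. So the projection $S$ of $X(\alpha)$ to the coordinates $(\tau,t)$ is zero-dimensional.

Let $S_n$ be the projection of $X(\alpha)$ to the coordinates $(\tau,t,u_n)$. Its closed part $\{t\in P_n\}$ embeds in the graph of $\psi_n$. The complementary open part, which is $\Fs$, embeds in $S$. By the sum theorem $S_n$ is zero-dimensional. Finally $X(\alpha)$ embeds in $\prod_nS_n$.

\begin{claim} If $\alpha\notin A$ then $X(\alpha)$ contains a connected set with more than one point.\end{claim}

Choose $z=(\alpha,\tau)$ such that $(z,\sigma)\notin U$ for all $\sigma$. Then $X(z)$ is the graph of a function $u:\I\to[-1,1]^\wo$ with $u_n=g_n$ outside $P_n$. Let $c$ be a colouring of this graph, regarded as a function of $t$. Let $T$ be the closed set of points of $\I$ near which $c$ is not constant. We must show that $T$ is empty.

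The function $u$ is continuous at each point outside $\bigcup_nP_n$, so $T\subset\bigcup_nP_n$. If $T\neq\emptyset$, Baire's theorem gives $n$ and an open interval $J\subset(0,1)$ with $\emptyset\neq T\cap J\subset P_n$.

Let $b\in T\cap J$. For $m\neq n$ the function $u_m$ is continuous at $b$. So there is an open interval $J_b$, with $b\in J_b\subset J$, such that $c(t)=c(b)$ for all $t\in J_b$ satisfying $u_n(t)=u_n(b)$. Each component of $J_b\setminus T$ has an endpoint in $P_n$. It therefore contains an interval which misses $P_n$ and has an endpoint in $P_n$. On such an interval $u_n=g_n$ takes every value in $[-1,1]$. As $c$ is constant on each component, we get $c=c(b)$ on $J_b\setminus T$.

If now $b'\in T\cap J_b$, then $(J_b\cap J_{b'})\setminus T$ is nonempty, so $c(b')=c(b)$. Thus $c$ is constant on $J_b$, contradicting $b\in T$. This proves the claim.

By the last two claims and Lemma \ref{red}, $A$ is reducible to $\FF_0(X)$. So $\FF_0(X)$ is $\Game\bora\xi$-complete, and $\dim X=1$.
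\end{proof}

\begin{thebibliography}{99}

\bibitem{bcz} T. Banakh, R. Cauty and M. Zarichnyi, \emph{Open problems in infinite-dimensional topology}, in: Open Problems in Topology II, Elsevier, 2007. (Question quoted from \cite{ds}.)

\bibitem{bnt} R. Bennett, \emph{Countable dense homogeneous spaces}, Fund. Math. 74 (1972), 189--194.

\bibitem{ds} G. Debs and J. Saint Raymond, \emph{The descriptive complexity of the set of all closed zero-dimensional subsets of a Polish space}, arXiv:1805.06732 (2018).

\bibitem{ds2} G. Debs and J. Saint Raymond, \emph{The descriptive complexity of connectedness in Polish spaces}, Fund. Math. 249 (2020), 261--286.

\bibitem{dij} J. J. Dijkstra, \emph{Characterizing stable complete Erd\H os space}, Israel J. Math. 186 (2011), 477--507.

\bibitem{dm} J. J. Dijkstra and J. van Mill, \emph{Erd\H os space and homeomorphism groups of manifolds}, Mem. Amer. Math. Soc. 208 (2010), no. 979.

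\bibitem{dms} J. J. Dijkstra, J. van Mill and J. Stepr\=ans, \emph{Complete Erd\H os space is unstable}, Math. Proc. Cambridge Philos. Soc. 137 (2004), 465--473.

\bibitem{eng} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem{erd} P. Erd\H os, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. 41 (1940), 734--736.

\bibitem{kc} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ks} K. Kuratowski and W. Sierpi\'nski, \emph{Les fonctions de classe 1 et les ensembles connexes punctiformes}, Fund. Math. 3 (1922), 303--313.

\bibitem{mo} Y. N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{pol} E. Pol and R. Pol, \emph{Note on Borel mappings and dimension}, Topology Appl. 195 (2015). (Result and question quoted from \cite{ds}.)

\bibitem{wo} P. Wolfe, \emph{The strict determinateness of certain infinite games}, Pacific J. Math. 5 (1955), 841--847.

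\bibitem{zip} L. Zippin, \emph{On semicompact spaces}, Amer. J. Math. 57 (1935), 327--341.

\end{thebibliography}

\end{document}
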